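\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}

\title{Subfields of the function field of a double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a very general double cover of $\bP^n$, $n\geq 2$, of general type. We prove that every dominant rational map from $X$ is birational or has a rationally connected target. There is no further restriction on the dimension or on the degree of the branch divisor. We prove the same for a very general hypersurface of degree $n+3$ in $\bP^{n+1}$ when $n\geq 17$. The proofs use the Yukawa coupling, the $L^1$ norm of bicanonical forms, and multiplier ideals.
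\end{abstract}
\maketitle

By Maehara's theorem \cite{Ma} and the boundedness of pluricanonical maps (see \cite{HM}), the function field of a variety $X$ has only finitely many subfields of finite index that are of general type. On the other hand, it always has many rationally connected subfields, since $X$ dominates every unirational variety of dimension at most $\dim X$. For a sufficiently general $X$ in a natural family, one expects every proper subfield to be rationally connected. Lee and Pirola proved this for surfaces in $\bP^3$.

\begin{theorem} \emph{(Lee--Pirola \cite{LP1})}
Every proper subfield, containing $\bC$, of the function field of a very general surface of degree at least $5$ in $\bP^3$ is purely transcendental over $\bC$.
\end{theorem}

In \cite{LP2} they determined the surfaces dominated by certain double covers of these surfaces. Both proofs have two steps. First, the irreducibility of the monodromy on vanishing cohomology shows that an unexpected target $Z$ has $p_g(Z)=0$. This step works in all dimensions (see \cite{GP}, \cite{LP2}). Second, the non-rational surfaces with $p_g=0$ are excluded by using their classification and counting their moduli. This step is special to surfaces.

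In higher dimension, Lee, Luo and Zhang \cite{LLZ} studied morphisms from a very general hypersurface. They showed that a normal image is a klt Fano variety if the degree of the morphism is large, and they left the case of rational maps open. Conjecture 1.1 of an earlier version of \cite{LLZ} predicts that a non-birational dominant rational map from a very general hypersurface of degree $d\geq n+3$ in $\bP^{n+1}$ has a rationally connected target.

\medskip

Our main result solves the corresponding problem for all double covers of projective space that are of general type. It also bounds the size of the exceptional set.

\begin{theorem} \emph{(=Theorem~\ref{main})}
Let $n\geq 2$ and $e\geq n+2$. Let $X$ be the double cover of $\bP^n$ branched along a very general hypersurface $B$ of degree $2e$. If $f:X\dashrightarrow Z$ is a dominant rational map to a smooth projective variety, then $f$ is birational or $Z$ is rationally connected.

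More precisely, the smooth hypersurfaces $B$ for which this fails lie in a countable union of subvarieties of codimension greater than $e$.
\end{theorem}

We know of no previously published example of a variety of general type of dimension at least three with this property. The method also proves the above conjecture in its lowest degree, in all but finitely many dimensions.

\begin{theorem} \emph{(=Theorem~\ref{hyp})}
Let $n\geq 17$ and let $X\subset\bP^{n+1}$ be a very general hypersurface of degree $n+3$. If $f:X\dashrightarrow Z$ is a dominant rational map to a smooth projective variety, then $f$ is birational or $Z$ is rationally connected.
\end{theorem}

We do not prove the conjecture for hypersurfaces in the other cases, and we do not treat the Calabi--Yau double covers, $e=n+1$. See Remark~\ref{open}.

\medskip

To describe the proof, suppose that $\dim Z=n$ and that $Z$ is not uniruled. We work with bicanonical forms instead of canonical forms. If $f$ deforms with $X$, then the Yukawa coupling takes the same value on a bicanonical form and on its average over the fibres of $f$. For a double cover the coupling detects exactly the invariant part of a form, and a comparison of $L^1$ norms shows that invariant forms descend to $Z$. This argument applies only to forms that vanish sufficiently along the ramification of $f$, including the ramification over its points of indeterminacy. The difficulty is to find one such form.

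Since $K_Z$ is pseudo-effective, it is enough that the form lies in the multiplier ideal of a certain $\bQ$-divisor whose class is close to $K_X$. We show that this ideal contains the multiplier ideal of the push-forward of the divisor to $\bP^n$. Pushing forward doubles the degree, and the doubled degree is exactly that of bicanonical forms. Nadel vanishing on $\bP^n$ then gives the required form. We use no classification of the targets and no form of the abundance conjecture.

Several ingredients are borrowed. The contraction property of the trace is familiar for quadratic differentials in Teichm\"uller theory \cite{DH}. The computation of the Yukawa coupling by the Jacobian ring goes back to Carlson and Griffiths \cite{CG}. The use of vanishing theorems to produce hypersurfaces of low degree is due to Skoda, Waldschmidt, and Esnault and Viehweg \cite{EV}. The estimates for divisors on hypersurfaces in \S\ref{sechyp} follow Pukhlikov \cite{P2}.

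Section 1 contains the descent theorem for bicanonical forms, which holds for double covers of any smooth projective variety. The two theorems above are deduced in Section 2. All varieties are defined over $\bC$.

\section{Double coverings and the descent of bicanonical forms}

The goal of this section is Theorem~\ref{descent}. We prepare for it by studying the trace of bicanonical forms under an arbitrary generically finite map.

\subsection{The trace}\label{sectrace}
Let $f:X\dashrightarrow Z$ be a dominant rational map of degree $k$ between smooth projective $n$-folds. Choose a smooth projective variety $W$ and a birational morphism $\mu:W\to X$ such that $g=f\circ\mu$ is a morphism. The ramification divisors of $\mu$ and $g$ satisfy
$$K_W=\mu^*K_X+R_\mu=g^*K_Z+R_g.$$
We identify rational bicanonical forms on $X$ and on $W$, so that
$$\dv_W\psi=\mu^*\dv_X\psi+2R_\mu.$$

Any such form can be written as $\psi=u\,f^*\eta$, where $u\in\bC(X)$ and $\eta$ is a nonzero rational bicanonical form on $Z$. We put
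$$\Tr_f\psi=\Tr_{\bC(X)/\bC(Z)}(u)\,\eta,\qquad \Pi\psi=\frac1k f^*\Tr_f\psi.$$
These do not depend on $\eta$, and $\Pi^2=\Pi$. The trace of a regular form may have poles, so we consider the subspace
$$A_f=H^0(W,K_W+g^*K_Z)=\{\psi\in H^0(X,2K_X):\ \dv_W\psi\geq R_g\}.$$
The usual trace $g_*K_W\to K_Z$, tensored with $K_Z$, shows that $\Tr_f$ maps $A_f$ to $H^0(Z,2K_Z)$. Hence
$$\Pi(A_f)\subset f^*H^0(Z,2K_Z)\subset A_f.$$

A bicanonical form $\psi=a(z)(dz_1\wedge\dots\wedge dz_n)^{\otimes 2}$ defines a measure $|\psi|$, equal to $|a|$ times the Lebesgue measure. We set $\|\psi\|=\int_X|\psi|$. This is a norm on $H^0(X,2K_X)$, and it is preserved by the automorphisms of $X$.

\begin{lemma}\label{norm1}
For $\psi\in A_f$ we have $\|\Pi\psi\|\leq\|\psi\|$, with equality only if $\Pi\psi=\psi$.
\end{lemma}

\begin{proof}
Write $\psi=u\,f^*\eta$. Integrating over a dense open set of $Z$ over which $g$ is \'etale and $u$ and $\eta$ are regular, we get
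$$\|\Pi\psi\|=\int_Z\Big|\sum_{g(x)=z}u(x)\Big|\,|\eta|\ \leq\ \int_Z\sum_{g(x)=z}|u(x)|\,|\eta|=\|\psi\|.$$
Suppose that equality holds and that $\psi\neq0$. Then $\Pi\psi\ne0$, and the values of $u$ on a general fibre all have the same argument. So the rational function $\psi/\Pi\psi$ is real on a dense open set, and is therefore constant. Since $\Pi^2=\Pi$, the constant is $1$.
\end{proof}

\subsection{The Yukawa coupling}
Let $\cX\to T$ be a smooth projective family over a smooth variety, with fibre $X$ at $t\in T$. Let $\kappa_X:T_tT\to H^1(X,T_X)$ be the Kodaira--Spencer map. For $\xi=(\xi_1,\dots,\xi_n)\in (T_tT)^n$ put
$$y_X(\xi)=\kappa_X(\xi_1)\wedge\dots\wedge\kappa_X(\xi_n)\in H^n(X,-K_X)=H^0(X,2K_X)^\vee.$$
We denote by $N_t\subset H^0(X,2K_X)$ the common kernel of these linear forms.

We say that $f$ \emph{deforms over $T$} if $X\leftarrow W\to Z$ is the fibre at $t$ of a diagram $\cX\leftarrow\cW\to\cZ$ of smooth projective $T$-schemes.

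\begin{lemma}\label{yukawa}
If $f$ deforms over $T$, then $\psi-\Pi\psi\in N_t$ for every $\psi\in A_f$.
\end{lemma}

\begin{proof}
Kodaira--Spencer classes are functorial: $dg(\kappa_W(\xi_i))=g^*\kappa_Z(\xi_i)$ in $H^1(W,g^*T_Z)$. So the map
$$\det(dg):H^n(W,-K_W)\to H^n(W,-g^*K_Z)$$
sends $y_W(\xi)$ to $g^*y_Z(\xi)$. This map is Serre dual to the inclusion of $A_f$ in $H^0(W,2K_W)$. For $\varphi\in A_f$ the projection formula gives
$$\langle y_W(\xi),\varphi\rangle=\langle g^*y_Z(\xi),\varphi\rangle=\langle y_Z(\xi),\Tr_f\varphi\rangle.$$
The same argument for $\mu$ gives $\langle y_W(\xi),\varphi\rangle=\langle y_X(\xi),\varphi\rangle$. Now take $\varphi=\psi-\Pi\psi$, which lies in $A_f$ and has trace zero.
\end{proof}

The following standard lemma provides maps that deform.

\begin{lemma}\label{countable}
Let $\cX\to U$ be a smooth projective family of $n$-folds. Let $U'\subset U$ be the set of points whose fibre has a dominant rational map of degree $>1$ to a non-uniruled smooth projective $n$-fold. Then $U'$ is the union of the images of countably many morphisms $\rho:T\to U$ with the following properties: $T$ is a smooth irreducible variety, and for every $t\in T$ the fibre $X_{\rho(t)}$ has such a map that deforms over $T$.
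\end{lemma}

\begin{proof}
We use the Hilbert schemes of projective spaces for $W$ and $Z$, and relative schemes of morphisms for $\mu$ and $g$. Thus the diagrams $X_u\leftarrow W\to Z$ of smooth projective $n$-folds are parametrized by countably many varieties over $U$. After stratifying, we may assume that these are smooth and irreducible. On each of them the degrees of $\mu$ and $g$ are constant, and either all the varieties $Z$ are uniruled or none is \cite[IV.1.10]{Ko1}. We keep those for which $\deg\mu=1$, $\deg g>1$ and $Z$ is not uniruled.
\end{proof}

\subsection{Multiplier ideals}
We refer to \cite[Chapter 9]{La} for multiplier ideals. Let $D=\sum c_i\dv(s_i)$ be a local expression of an effective $\bQ$-divisor on a smooth variety. For a prime divisor $E$ on a smooth birational model, let $k_E$ be its coefficient in the relative canonical divisor. A regular function $h$ lies in $\cJ(D)$ if and only if $|h|^2\prod|s_i|^{-2c_i}$ is locally integrable. This is equivalent to
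$$\ord_Eh+k_E+1>\ord_ED\quad\text{for all }E.$$

In the situation of \S\ref{sectrace}, we call an effective $\bQ$-divisor $D$ on $X$ \emph{adapted to $f$} if
\begin{equation}\label{adapted}
\mu^*D+R_\mu\geq R_g.
\end{equation}

\begin{lemma}\label{divisor}
Let $H$ be an ample divisor on $X$.
\begin{enumerate}
\item If $D$ is adapted to $f$, then $H^0(X,\cO_X(2K_X)\otimes\cJ(D))\subset A_f$.
\item If $Z$ is not uniruled, then for every rational $\varepsilon>0$ there is a divisor $D\sim_\bQ K_X+\varepsilon H$ adapted to $f$.
\item If $0\neq\eta\in H^0(Z,2K_Z)$, then $\frac12\dv_X(f^*\eta)$ is adapted to $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A section $\psi$ of $\cO_X(2K_X)\otimes\cJ(D)$ satisfies
$$\mu^*\dv_X\psi+R_\mu\geq\lfloor\mu^*D\rfloor\geq R_g-R_\mu.$$
Hence $\dv_W\psi\geq R_g$.

(2) By \cite{BDPP}, the canonical class of a non-uniruled smooth projective variety is pseudo-effective. Choose an ample $\bQ$-divisor $M$ on $Z$ so small that $\varepsilon\mu^*H-g^*M$ is big. There are effective $\bQ$-divisors
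$$C_1\sim_\bQ K_Z+M,\qquad C_2\sim_\bQ\varepsilon\mu^*H-g^*M.$$
Put $C=R_g+g^*C_1+C_2$ and $D=\mu_*C$. Then $C\sim_\bQ\mu^*(K_X+\varepsilon H)+R_\mu$, so $D\sim_\bQ K_X+\varepsilon H$. The divisor $C-R_\mu-\mu^*D$ is $\mu$-exceptional and $\bQ$-linearly trivial, so it is zero. Thus $\mu^*D+R_\mu=C\geq R_g$.

(3) This follows from $\mu^*\dv_X(f^*\eta)+2R_\mu=g^*\dv_Z\eta+2R_g$.
\end{proof}

\subsection{Double coverings}
Let $\pi:X\to Y$ be a double cover of smooth projective varieties, with branch divisor $B$ and involution $j$. We have $2K_X=\pi^*(2K_Y+B)$, and the $j$-invariant bicanonical forms on $X$ are the pull-backs of the sections of $2K_Y+B$.

\begin{lemma}\label{push}
For every effective $\bQ$-divisor $D$ on $X$ we have
$$\cJ(Y,\pi_*D)\cdot\cO_X\subset\cJ(X,D).$$
\end{lemma}

\begin{proof}
We may replace $Y$ by an affine open set over which $X$ is given by an equation $w^2=F$. Let $h\in\cJ(Y,\pi_*D)$. The Jacobian of $\pi$ is locally a unit times $w$, so the change of variables formula shows that $wh\in\cJ(X,\pi^*\pi_*D)$.

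We have $\pi^*\pi_*D=D+j^*D$. The subadditivity theorem \cite{DEL} says that $\cJ(D_1+D_2)\subset\cJ(D_1)\cJ(D_2)$ on a smooth variety. Therefore
$$wh=\sum_i a_i\,j^*b_i\qquad\text{with } a_i,b_i\in\cJ(X,D).$$
Applying $j^*$ and subtracting, we obtain
$$2wh=\sum_i\big(a_i\,(j^*b_i-b_i)+b_i\,(a_i-j^*a_i)\big).$$
The functions $j^*b_i-b_i$ and $a_i-j^*a_i$ are anti-invariant, hence divisible by $w$. Dividing by $w$, we see that $h$ lies in the ideal generated by the $a_i$ and the $b_i$.
\end{proof}

\begin{theorem}\label{descent}
Let $\pi:X\to Y$ be a double cover of smooth projective $n$-folds, and let $f:X\dashrightarrow Z$ be a dominant rational map to a smooth projective $n$-fold. Assume that $f$ deforms over $T$ and that all forms in $N_t$ are anti-invariant. Then every invariant form in $A_f$ lies in $f^*H^0(Z,2K_Z)$. In particular, if $D$ is adapted to $f$, then
$$\pi^*H^0\big(Y,\cO_Y(2K_Y+B)\otimes\cJ(\pi_*D)\big)\subset f^*H^0(Z,2K_Z).$$
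\end{theorem}

\begin{proof}
Let $\psi\in A_f$ be invariant. By Lemma~\ref{yukawa} the form $\psi-\Pi\psi$ is anti-invariant, that is,
$$\psi=\tfrac12(\Pi\psi+j^*\Pi\psi).$$
The triangle inequality gives $\|\psi\|\leq\|\Pi\psi\|$. By Lemma~\ref{norm1} we get $\psi=\Pi\psi\in f^*H^0(Z,2K_Z)$. The last assertion follows from Lemma~\ref{push} and Lemma~\ref{divisor}(1).
\end{proof}

\section{Applications}

\subsection{Two families}
Let $n\geq2$. We consider the following smooth varieties $X$, with hyperplane class $H$.
\begin{enumerate}
\item[I)] The double cover $\pi:X\to\bP^n$ given by $w^2=F(x_0,\dots,x_n)$, where $\deg F=2e$ and $e\geq n+2$. Here $K_X=aH$ with $a=e-n-1\geq1$.
\item[II)] The hypersurface $F(x_0,\dots,x_{n+1})=0$ of degree $d=n+3$. Here $K_X=H$.
\end{enumerate}
In each case $S=\bigoplus S_m$ is the polynomial ring in the $x_i$, and $J$ is the ideal generated by the partial derivatives of $F$. We let $U\subset S_{\deg F}$ be the open set of those $F$ for which $X$ is smooth. Given $\rho:T\to U$ with $T$ smooth and $\rho(t)=F$, we write $V\subset S_{\deg F}$ for the image of $d\rho_t$.

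In case I the invariant bicanonical forms are the forms $P\,(\Omega/w)^{\otimes2}$ with $P\in S_{2a}$, where $\Omega$ is the standard generator of $K_{\bP^n}(n+1)$. In case II we have $H^0(X,2K_X)=S_2$.

\begin{lemma}\label{kernel}
In case \emph{I}, if $V$ contains $J_{2e}$ and has codimension at most $e$, then all forms in $N_t$ are anti-invariant. In case \emph{II}, if $V=S_d$, then $N_t=0$.
\end{lemma}

\begin{proof}
By Macaulay's theorem \cite[Theorem 6.19]{V}, the ring $R=S/J$ has a one-dimensional top piece $R_\sigma$, and the pairings $R_m\times R_{\sigma-m}\to R_\sigma$ are perfect. Here $\sigma=(n+1)(2e-2)=2a+2en$ in case I, and $\sigma=(n+2)(d-2)=2+nd$ in case II.

\smallskip
\emph{Case} I. Let $B=\{F=0\}$ and $\cE=T_{\bP^n}(-\log B)$. The partial derivatives of $F$ give an exact sequence
$$0\to\cE\to\cO(1)^{\oplus(n+1)}\to\cO(2e)\to0.$$
Let $\delta\in H^1(\cE(-2e))$ be its class. For $G\in S_{2e}$ choose local sections $\theta_\alpha$ of the middle term, viewed as derivations of degree zero, with $\theta_\alpha F=-G$. Extend them by $\theta_\alpha w=0$. The fields $\partial_s+\theta_\alpha$ are tangent to the family $w^2=F+sG$ along $s=0$. Hence, up to sign, $\kappa_X(G)$ is the image of $\pi^*(G\delta)$ under the natural map $\pi^*\cE\to T_X$.

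The determinant of this map is dual to the inclusion $K_X\subset\pi^*(K_{\bP^n}+B)$. If $\psi$ has invariant part $P(\Omega/w)^{\otimes2}$, then $\Tr_\pi\psi=2P\,\Omega^{\otimes2}/F$. So the projection formula gives, up to a nonzero constant,
\begin{equation}\label{formula}
\langle y_X(G_1,\dots,G_n),\psi\rangle=\lambda(PG_1\cdots G_n),
\end{equation}
where $\lambda=\delta^n\in H^n\big((\bigwedge^n\cE)(-2en)\big)=S_\sigma^\vee$.

The partial derivatives of $F$ kill $\delta$, so $\lambda$ vanishes on $J_\sigma$. To see that $\lambda\neq0$, consider for $1\leq i\leq n$ the exact sequence
$$0\to({\textstyle\bigwedge^i}\cE)(-2ei)\to\cO(i-2ei)^{\oplus\binom{n+1}{i}}\to({\textstyle\bigwedge^{i-1}}\cE)(-2e(i-1))\to0.$$
Its coboundary sends $\delta^{i-1}$ to $\pm\delta^i$, and it is injective because the middle term has no $H^{i-1}$. Thus $\lambda$ is an isomorphism $R_\sigma\to\bC$.

Next we show that the products of $n$ elements of $V$ span $R_{2en}$. We use Green's theorem \cite{Gr}: if $V'\subset S_{2e}$ is base point free of codimension $c$, then $V'S_m=S_{m+2e}$ for $m\geq c$. Let $\ell$ be a linear form on $R_{4e}$ that vanishes on $V\cdot V$. The symmetric form $(G,G')\mapsto\ell(GG')$ on $S_{2e}$ vanishes on $V\times V$, so its kernel $V'$ has codimension at most $2e$. This kernel contains $J_{2e}$, so it is base point free. Then $V'S_{2e}=S_{4e}$, and $\ell=0$. Hence $V\cdot V$ spans $R_{4e}$. Applying Green's theorem $n-2$ times to $V$ gives the assertion.

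Now let $\psi\in N_t$. By \eqref{formula} and Macaulay's theorem, $P\in J_{2a}$. This space is zero because $2a<2e-1$. So $\psi$ is anti-invariant.

\smallskip
\emph{Case} II. Let $\delta\in H^1(X,T_X(-d))$ be the class of the sequence
$$0\to T_X\to T_{\bP^{n+1}}|_X\to\cO_X(d)\to0.$$
Then $\kappa_X(G)=\pm G\delta$. So \eqref{formula} holds with $\psi=P\in S_2$ and $\lambda=\delta^n\in H^0(\cO_X(\sigma))^\vee$. Again $\lambda$ vanishes on $J_\sigma$. It is nonzero by the same argument with exterior powers, because Bott's formulas give
$$H^{i-1}\big(X,({\textstyle\bigwedge^i}T_{\bP^{n+1}})(-id)|_X\big)=H^{i-1}\big(X,\Omega_{\bP^{n+1}}^{n+1-i}(n+2-id)|_X\big)=0$$
for $1\leq i\leq n$. Hence $N_t=J_2=0$.
\end{proof}

\begin{lemma}\label{reduction}
Let $X$ be as in case \emph{I} or \emph{II}. Suppose that $X$ has a non-birational dominant rational map to a smooth projective variety that is not rationally connected. Then $F$ lies in the set $U'$ of Lemma~\ref{countable}.
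\end{lemma}

\begin{proof}
Compose with the maximal rationally connected fibration of the target, whose base is not uniruled by \cite{GHS}. We obtain a non-birational dominant map $f:X\dashrightarrow Z$, where $Z$ is a non-uniruled smooth projective variety of dimension $r>0$. We must show that $r=n$.

Suppose that $r<n$. Then $h^0(\Omega^r_X)=h^r(\cO_X)=0$. This excludes $r=1$, so $n\geq3$. Then $\Pic X=\bZ H$ by the Lefschetz theorem (see \cite[3.2.4]{Do} for case I). Resolve $f$ by $\mu:W\to X$ and $g:W\to Z$. The pull-back of $r$-forms gives a nonzero map $\cO_X(mH)\to\Omega_X^r$, where $mH\sim\mu_*g^*K_Z$. Since $K_Z$ is pseudo-effective, $m\geq0$. So $X$ has a nonzero $r$-form, a contradiction.
\end{proof}

\subsection{Rational maps from double covers of $\bP^n$}

\begin{theorem}\label{main}
Let $n\geq2$ and $e\geq n+2$. There is a countable union of closed subvarieties of $U\subset S_{2e}$, each of codimension greater than $e$, such that for $F$ outside this union the double cover $X:w^2=F$ has the following property. If $f:X\dashrightarrow Z$ is a dominant rational map to a smooth projective variety, then $f$ is birational or $Z$ is rationally connected.
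\end{theorem}

\begin{proof}
By Lemma~\ref{reduction}, it is enough to show that each morphism $\rho:T\to U$ of Lemma~\ref{countable} has image of codimension greater than $e$. Suppose that one of them does not. Using linear changes of coordinates, we replace $T$ by $T\times\mathrm{GL}_{n+1}$. At a general $t\in T$ the space $V$ then contains $J_{2e}$ and has codimension at most $e$. The corresponding double cover $X$ has a map $f:X\dashrightarrow Z$ of degree $>1$ to a non-uniruled $n$-fold, and $f$ deforms over $T$. By Lemma~\ref{kernel}, Theorem~\ref{descent} applies to $f$.

\medskip

We first find one bicanonical form on $Z$. By Lemma~\ref{divisor}(2) there is a divisor $D\sim_\bQ(a+\frac14)H$ adapted to $f$. The divisor $\pi_*D$ has degree $2a+\frac12$. By Nadel's vanishing theorem \cite[9.4.8]{La},
$$H^i\big(\bP^n,\cJ(\pi_*D)(m)\big)=0\qquad\text{for } i>0 \text{ and } m\geq2a-n.$$
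So $\cJ(\pi_*D)(2a)$ is $0$-regular in the sense of Castelnuovo and Mumford, and hence globally generated. Let $P\in S_{2a}$ be a nonzero section. By Theorem~\ref{descent},
$$P\,(\Omega/w)^{\otimes2}=f^*\eta\qquad\text{for some }\eta\in H^0(Z,2K_Z).$$
By Lemma~\ref{divisor}(3), the divisor $D_1=\frac12\pi^*\dv(P)$ is adapted to $f$.

\medskip

We now obtain more forms by differentiating $P$ (compare the relation between Jacobian and multiplier ideals in \cite{ELSV}). Let $Q$ be a nonzero partial derivative of $P$; it exists because $a\geq1$. We claim that $\pi^*Q$ is a section of $\cJ(X,D_1)\otimes\cO_X((2a-1)H)$. By the change of variables formula, this means that $|Q|^2/(|P||F|)$ is locally integrable on $\bP^n$. So we must prove
\begin{equation}\label{ineq}
\ord_EQ+k_E+1>\tfrac12\ord_EP+\tfrac12\ord_EF
\end{equation}
for every prime divisor $E$ over $\bP^n$.

If $E=B$, then $\ord_EP=0$, since $B$ is irreducible of degree greater than $2a$. In this case \eqref{ineq} is clear. If $E\neq B$, then $\ord_EF\leq k_E$ because $B$ is smooth, and therefore
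\begin{equation}\label{ineq1}
\ord_EQ+k_E+1>\ord_EF.
\end{equation}
Work in a standard affine chart that meets the centre of $E$, with coordinates $z_1,\dots,z_n$. The form
$$\frac{\partial P/\partial z_i}{P}\,dz_1\wedge\dots\wedge dz_n=\pm\frac{dP}{P}\wedge dz_1\wedge\dots\wedge\widehat{dz_i}\wedge\dots\wedge dz_n$$
has at most a simple pole along $E$. By Euler's relation, in this chart $Q$ lies in the ideal generated by $P$ and the $\partial P/\partial z_i$. Hence
\begin{equation}\label{ineq2}
\ord_EQ+k_E+1\geq\ord_EP.
\end{equation}
The average of \eqref{ineq1} and \eqref{ineq2} is \eqref{ineq}, and the claim follows.

\medskip

By the claim and Lemma~\ref{divisor}(1), the invariant forms $x_iQ\,(\Omega/w)^{\otimes2}$, $0\leq i\leq n$, lie in $A_f$. By Theorem~\ref{descent} they are pulled back from $Z$, and so are their ratios $x_i/x_0$. Thus
$$\bC(\bP^n)\subset f^*\bC(Z)\subsetneq\bC(X).$$
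Since $\pi$ has degree two, $Z$ is rational. This is a contradiction.
\end{proof}

\subsection{Rational maps from hypersurfaces}\label{sechyp}
For hypersurfaces of degree $n+3$, a bound on the singularities of divisors takes the place of Lemma~\ref{push}. The next lemma is the analogue of Pukhlikov's theorem for degree $n+1$ \cite[Theorem 2]{P2}. The method of proof is his; we give the details because the numbers change.

We use the following facts about an effective $\bQ$-divisor $D$ on a smooth variety $X$. For (a)--(c) see \cite[\S\S3, 4, 7]{Ko2}, and for (d) see \cite[Proposition 5]{P1}.
\begin{enumerate}
\item[(a)] If $\mult_xD\leq1$, then $\ord_ED\leq k_E$ for every exceptional divisor $E$ whose centre contains $x$. In particular $(X,D)$ is log canonical at $x$.
\item[(b)] A log canonical pair restricts to a log canonical pair on a general member of a free linear system.
\item[(c)] If $M\subset X$ is a smooth divisor not contained in the support of $D$, and $(M,D|_M)$ is log canonical at $x$, then so is $(X,M+D)$.
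\item[(d)] If $X$ is a smooth hypersurface in projective space and $D\sim_\bQ H$, then $\mult_xD\leq1$ for all but finitely many $x$.
\end{enumerate}

\begin{lemma}\label{canonical}
Let $n\geq17$ and let $X\subset\bP^{n+1}$ be a general hypersurface of degree $d=n+3$. Then $\ord_ED\leq k_E$ for every effective $\bQ$-divisor $D\sim_\bQ H$ and every exceptional divisor $E$ over $X$.
\end{lemma}

\begin{proof}
In affine coordinates centred at $x\in X$, write the equation of $X$ as $q_1+\dots+q_d$, with $q_i$ homogeneous of degree $i$.

\smallskip
\emph{Step 1. For every $x\in X$ and every hyperplane $L\subset T_xX$, the forms $q_2,\dots,q_{n-2}$ restrict to a regular sequence on $L$.}

This condition does not depend on the coordinates. Fix $x$, $T_xX$ and $L$; the forms $q_i|_L$ with $i\geq 2$ are then arbitrary. If $q_2,\dots,q_{i-1}$ form a regular sequence on $L$, their zero set in $\bP(L)$ has pure dimension $n-i$. Each of its components has a finite linear projection onto $\bP^{n-i}$, so it imposes at least $\binom ni$ conditions on forms of degree $i$. For $2\leq i\leq n-2$ we have $\binom ni\geq\binom n2>2n-1$. The pairs $(x,L)$ on a given $X$ depend on $2n-1$ parameters, so the assertion holds for general $X$.

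\smallskip
\emph{Step 2. Let $X'$ be a hyperplane section of $X$ that passes through $x$ and is smooth there. For a subvariety $C\subset X'$ put $m(C)=\mult_xC/\deg C$. Then $m(C)\leq2/d$ for every prime divisor $C$ of $X'$.}

The divisor $\Theta=X'\cap\{q_1=0\}$ is a linear section of codimension two of a smooth hypersurface. Its singular locus therefore has dimension at most one, and $\Theta$ is reduced and irreducible. By Step 1 with $L=T_xX'$, we have $m(\Theta)=2/d$. Now let $C\neq\Theta$ be a prime divisor through $x$.

The polynomial $h_i=q_1+\dots+q_i$ equals $-(q_{i+1}+\dots+q_d)$ on $X$. So it defines a divisor in $|iH|$ with multiplicity at least $i+1$ at $x$. If $h_i$ does not vanish on a subvariety $C'\ni x$, then some component $C''$ of the intersection of $C'$ with this divisor satisfies
$$m(C'')\geq\frac{i+1}{i}\,m(C').$$
Applying this to $C$ and $h_1$, we get a subvariety $C_2$ of codimension $2$ in $X'$ with $m(C_2)\geq2m(C)$.

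Let $3\leq r\leq n-3$, and suppose that $C_{r-1}\ni x$ of codimension $r-1$ has been constructed. The initial forms of $h_1,\dots,h_r$ on $X'$ are $-q_2|_L,\dots,-q_{r+1}|_L$. By Step 1, the common zero set of $h_1,\dots,h_r$ in $X'$ has codimension $r$ at $x$. Hence some $h_i$ with $i\leq r$ does not vanish on $C_{r-1}$. This gives $C_r$ of codimension $r$ with $m(C_r)\geq\frac{r+1}{r}m(C_{r-1})$. In the end
$$1\geq m(C_{n-3})\geq2\cdot\frac43\cdot\frac54\cdots\frac{n-2}{n-3}\,m(C)=\frac{2(n-2)}{3}\,m(C).$$
For $n\geq17$ this gives $m(C)\leq 2/(n+3)$.

\smallskip
\emph{Step 3. Conclusion.}

By (a) and (d) we may assume that the centre of $E$ is a point $x$ and that $\nu=\mult_xD>1$. Let $X^+\to X$ be the blow-up of $x$, with exceptional divisor $E_x\cong\bP^{n-1}$. Let $D^+$ be the strict transform of $D$, and put
$$\Delta=D^++(\nu-1)E_x.$$
We claim that $(X^+,\Delta)$ is log canonical at the generic point of every prime divisor $\Gamma$ of $E_x$.

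Suppose first that $\Gamma$ is a hyperplane. The hyperplane sections $X'$ that are smooth at $x$ with $\bP(T_xX')=\Gamma$ move in a pencil, so we can choose one that is not a component of $D$. The cycle $D|_{X'}$ has degree $d$, and Step 2 gives
$$\nu+\mult_\Gamma D^+\leq\mult_x(D|_{X'})\leq2.$$
Thus $\mult_\Gamma\Delta\leq1$, and (a) applies. We also see that $\nu\leq2$. If $\deg\Gamma\geq2$, the coefficient of $\Gamma$ in $D^+|_{E_x}$ is at most $\nu/2\leq1$. Since $\Delta\leq D^++E_x$, the claim follows from (c).

Let $H_1,\dots,H_{n-2}$ be general hyperplane sections through $x$, and let $\Sigma$ be their intersection. The strict transform $\Sigma^+$ of this surface meets $E_x$ in a general line. By the claim, $(X^+,\Delta)$ is log canonical along that line, and by (b) so is $(\Sigma^+,\Delta|_{\Sigma^+})$. Now $K_{\Sigma^+}+\Delta|_{\Sigma^+}$ is the pull-back of $K_\Sigma+D|_\Sigma$, so $(\Sigma,D|_\Sigma)$ is log canonical at $x$. Repeated use of (c) shows that $(X,D+H_1+\dots+H_{n-2})$ is log canonical at $x$. Therefore $\ord_ED+(n-2)\leq k_E+1$, which proves the lemma.
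\end{proof}

\begin{theorem}\label{hyp}
Let $n\geq17$ and let $X\subset\bP^{n+1}$ be a very general hypersurface of degree $n+3$. If $f:X\dashrightarrow Z$ is a dominant rational map to a smooth projective variety, then $f$ is birational or $Z$ is rationally connected.
\end{theorem}

\begin{proof}
By Lemma~\ref{reduction}, it is enough to show that no morphism $\rho:T\to U$ of Lemma~\ref{countable} is dominant. Suppose that one is, and take a general $t\in T$. Then $V=S_d$, and the corresponding hypersurface $X$ satisfies the conclusion of Lemma~\ref{canonical}. It has a map $f:X\dashrightarrow Z$ of degree $>1$ to a non-uniruled $n$-fold, and $f$ deforms over $T$. By Lemmas~\ref{yukawa} and \ref{kernel},
$$A_f=f^*H^0(Z,2K_Z).$$

For each rational $\varepsilon>0$, Lemma~\ref{divisor}(2) gives a divisor $D\sim_\bQ(1+\varepsilon)H$ adapted to $f$. If $E\subset W$ is $\mu$-exceptional, then \eqref{adapted} and Lemma~\ref{canonical} give
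$$\ord_ER_g\leq\ord_ED+k_E\leq(2+\varepsilon)k_E.$$
Letting $\varepsilon$ tend to $0$, we get $\ord_ER_g\leq2k_E$. We also have $\mu_*R_g\leq D$. Since $\Pic X=\bZ H$, the divisor $\mu_*R_g$ is zero or a hyperplane section. So there is a nonzero linear form $l$ with
$$\mu^*\dv_X(l)+2R_\mu\geq R_g.$$
Hence the bicanonical forms $lx_0,\dots,lx_{n+1}$ lie in $A_f$, and they are pulled back from $Z$. Their ratios generate $\bC(X)$, so $f$ is birational. This is a contradiction.
\end{proof}

\begin{remark}\label{open}
\emph{For $e\leq n$ a smooth double cover of $\bP^n$ branched in degree $2e$ is Fano, so all its rational images are rationally connected. The only degree not covered here is therefore $e=n+1$. In that case $H^0(X,2K_X)$ is one-dimensional, and its descent to $Z$ gives no contradiction. For hypersurfaces of degree greater than $n+3$, Lemmas~\ref{norm1}--\ref{divisor} still apply, but the arguments above do not show that $A_f\neq0$.}
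\end{remark}

\end{document}
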